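\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,cite}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\sg}[4]{{#1}{#2}{#3}{#4}}

\title{Instanton Yukawa Couplings without a $\mu$-Term\\
in a Compact Three-Family Orientifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In MSSM-like D-brane quivers, an instanton which generates a forbidden Yukawa coupling often generates a very large $\mu$-term as well. Ib\'a\~nez and Richter proposed to evade this with two Higgs pairs and a $\mu$-matrix of rank one. We show that the induced Yukawa couplings then involve only the heavy pair, and that for generic disk amplitudes further Higgs pairs or instantons do not help the quarks. We then construct two three-family Pati--Salam models on $T^6/\Z_2\times\Z_2'$ in which the light Higgs fields do couple. The first is local and needs a single Higgs pair. The second has three pairs and satisfies all supersymmetry, tadpole and probe K-theory conditions. In both, no factorizable rigid $O(1)$ instanton generates a $\mu$-term. We compute the five-point disk amplitudes in closed form and show that instantons raise the rank of every quark and lepton mass matrix from one to three.
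\end{abstract}

\section{Introduction}

The massive $U(1)$ symmetries of intersecting D6-brane models often forbid some of the Yukawa couplings. Euclidean D2-branes, or $E2$-instantons, violate these symmetries \cite{inst} and can supply the missing entries \cite{BCLRW}. Since such entries are exponentially small, they are natural candidates for the masses of the light families.

Ib\'a\~nez and Richter \cite{IR} studied this possibility for the triangle quiver of \cite{CIM}. They observed that the relevant instanton also induces a $\mu$-term near the string scale. As a remedy they doubled the Higgs sector and chose an instanton whose $\mu$-matrix has rank one. Their realization on the orientifold $T^6/\Z_2\times\Z_2'$ is local, its disk amplitudes were not evaluated, and a global embedding was left open.

Later work went in two directions. Bottom-up studies found quivers in which the $U(1)$ charges separate the desired couplings from the dangerous ones \cite{CHR,AKL}. Pati--Salam quivers with instanton-induced textures were discussed in \cite{ALV}. On the constructive side, instanton Yukawa couplings were studied for branes at singularities \cite{IU} and in $SU(5)$ orientifolds \cite{BBGW,ALRS}. The closest global results are the Gepner models of \cite{ALRS}, which contain instantons with the zero modes needed for ${\bf 10}\,{\bf 10}\,{\bf 5}_H$. Such an instanton gives a coupling of rank at most one \cite{BCLRW}. On $T^6/\Z_2\times\Z_2'$ itself, a global $U(4)$ model with an instanton mass term \cite{BCLRW} and global three-family Pati--Salam models \cite{MSLW} are known.

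In this paper we first show that the doubled Higgs mechanism does not give the missing masses, because the light Higgs pair drops out of the instanton superpotential. We then use the idea of separating couplings by their charges \cite{CHR} to build two models on the same orbifold in which the masses do arise. One is local, with a single Higgs pair, and the other is globally consistent. Since the failure of the doubled Higgs mechanism is invisible in a count of zero modes, we compute the amplitudes, and obtain the determinant of the mass matrices, equation \eqref{det}. To our knowledge the second model is the first tadpole-free three-family D6-brane model in which charged instantons are shown, by evaluating their amplitudes, to give mass to all families without inducing a $\mu$-term. It is a proof of principle, and its limitations are listed in the conclusion.

\section{E2-instantons}\label{sec:inst}

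We consider rigid $O(1)$ instantons $E$, whose only neutral zero modes are $x^\mu$ and $\theta^\alpha$ \cite{O1}. Their intersections with a stack $x$ of $N_x$ D6-branes carry fermionic zero modes $\lambda_x$, and the $U(1)_x$ charge of the instanton is $-N_xI_{Ex}$, where $I_{Ex}=\pi_E\circ\pi_x$. Each disk contributing to the superpotential carries exactly two charged zero modes \cite{inst}, so that
\begin{equation}\label{pf}
W_E=e^{-S_E}e^{Z'_E}\int d\lambda\; e^{-\frac12\lambda M(\Phi)\lambda}
=\pm\, e^{-S_E}e^{Z'_E}\,{\rm Pf}\,M(\Phi).
\end{equation}
The matrix $M$ collects the disk amplitudes with insertions of matter fields $\Phi$, and $M(0)=0$. The one-loop factor $e^{Z'_E}$ is the exponential of a threshold amplitude \cite{ABLS} and does not vanish.

A zero mode $\lambda_x$ must be adjacent on its disk to a matter field ending on stack $x$. Therefore an instanton with zero modes on a hidden stack cannot generate an operator made of visible fields alone. Throughout, we work at one-instanton order and expand around vanishing matter fields.

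\section{Quivers and their realizations}

\subsection{Triangle quiver}\label{sec:tri}

This quiver has gauge group $U(3)_a\times U(2)_b\times U(1)_c\times U(1)_d$. We allow for $n$ Higgs pairs $H_u=(\bar b,\bar c)$, $H_d=(\bar b,c)$. The right-handed fields are
\[
u_R=(\bar a,c),\qquad d_R=(\bar a,\bar c),\qquad N_R=(c,\bar d),\qquad E_R=(\bar c,\bar d).
\]
One quark doublet $Q_L=(a,\bar b)$ and one lepton doublet $L=(\bar b,d)$ have no perturbative Yukawa couplings.

The proposal of \cite{IR} takes $n=2$ and an instanton with a doublet $\lambda_b$ and one vector-like pair $\lambda_c,\bar\lambda_c$. Its most general zero mode action is
\begin{equation}
(\lambda_b\cdot X_u)\lambda_c+(\lambda_b\cdot X_d)\bar\lambda_c
+Z_b\,\lambda_b\cdot\lambda_b+Z_c\,\lambda_c\bar\lambda_c ,
\end{equation}
where the dot contracts $SU(2)$ indices and, suppressing family indices,
\begin{align}
X_u&=A^u_IH_u^I+y_d\,Q_Ld_R+y_e\,LE_R+\dots,\nonumber\\
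X_d&=A^d_IH_d^I+y_u\,Q_Lu_R+y_\nu\,LN_R+\dots .
\end{align}
Both $Z_b$ and $Z_c$ are at least quadratic in the quiver fields. Through cubic order \eqref{pf} therefore gives
\begin{equation}
W_E\propto X_u\cdot X_d .
\end{equation}
The $\mu$-matrix $A^u_IA^d_J$ does have rank one. However, the Yukawa couplings contain the Higgs fields only through $A^u_IH^I_u$ and $A^d_IH^I_d$, which are exactly the heavy combinations. The light pair does not couple to $Q_L$ or $L$. A second instanton, suppressed enough to give the light pair $\mu\sim10^{-15}M_s$, gives it Yukawa couplings of order $10^{-15}$ only.

For the quarks this conclusion is more general. Take any $n$ and any collection of instantons with the charge of the Yukawa coupling, allowing arbitrary vector-like zero modes. A vector-like pair on stack $a$ gives six coloured zero modes and requires at least six quark fields. The instantons relevant for $Q_LH_uu_R$ thus have no coloured zero modes, so $Q_L$ and $u_R$ are adjacent on one disk. There the product $Q_Lu_R$ has the same endpoints as $H_d$.

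Let $D$ label the disks in which either can be inserted. This label specifies the instanton, the two zero modes, and which $H_u^I$, if any, lies on the same disk. Then
\begin{equation}
W\supset H_u^I\cdot K_{ID}\left(A_{DJ}H_d^J+y_{Dk}\,Q_Lu_R^k\right),
\end{equation}
where $K$ is independent of the amplitudes $A$ and $y$. A massless Higgs direction $h$ satisfies $hKA=0$. Since $A$ has $n\geq{\rm rank}\,K$ columns, ${\rm rank}\,KA={\rm rank}\,K$ unless $A$ lies in a proper algebraic subset. When the ranks agree, $hKA=0$ implies $hK=0$, and the Yukawa coupling $hKy$ vanishes. The down quarks work in the same way.

One therefore needs either a tuning of disk amplitudes or a selection rule which distinguishes $H_d$ from $Q_Lu_R$, and $H_u$ from $Q_Ld_R$.

\subsection{Pati--Salam quiver}

Such a rule exists if $H_u$ and $H_d$ end on two branes of one stack, instead of on a brane and its image. We take $U(4)_a\times U(2)_b\times U(2)_c$ with
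\begin{equation}\label{quiver}
Q_L:\ 2\times(a,\bar b),\quad q_L:\ 1\times(a,b),\quad
F_R:\ 3\times(\bar a,c),\quad H:\ n\times(\bar b,\bar c).
\end{equation}
This belongs to the class of quivers considered in \cite{ALV}. Each bidoublet $H$ is one Higgs pair. Hypercharge lies in $SU(4)_a\times SU(2)_c$ and is automatically massless. The charges under $U(1)_b\times U(1)_c$ are
\begin{equation}
q_LHF_R:\ (0,0),\qquad Q_LHF_R:\ (-2,0),\qquad HH:\ (-2,-2).
\end{equation}
Thus only one family can be massive in perturbation theory. The other two require an instanton with
\begin{equation}\label{pattern}
I_{Eb}=-1,\qquad I_{Ea}=I_{Ec}=0,
\end{equation}
while a $\mu$-term requires $I_{Eb}=I_{Ec}=-1$.

We realize \eqref{quiver} on $T^6/\Z_2\times\Z_2'$ with the orientifold charges of \cite{IR}. In the notation of appendix \ref{app:orb}, a brane is a product of three one-cycles $(r,\nu;t)$. Here $r,\nu$ are wrapping numbers, and the vector $t=(t(0),\dots,t(3))$ encodes position, Wilson line and $\Z_2$ eigenvalue. With unit vectors $e_j$ we write $P_j^\pm=(0,1;\pm2e_j)$. The instantons of interest wrap the bulk cycle $(1,0)(0,1)(0,-1)$ and are
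\begin{equation}\label{E}
E=-P^{\pm}_{j_1}P^{\pm}_{j_2}P^{+}_{j_3},
\end{equation}
with $j_3\neq0$ if the third torus is tilted.

\subsection{Local realization with one Higgs pair}\label{sec:loc}

Take all three tori untilted and the branes of table \ref{tab:loc}. They satisfy the supersymmetry condition \eqref{susy} for $u_1=u_2=u_3=1/\sqrt6$. Stack $c$ is a fractional brane which can move in the first torus, and we put it at a generic position there. Table \ref{tab:chi} shows that the bifundamental spectrum is exactly \eqref{quiver}, with $n=1$. There are also tensors of $U(4)_a$ and the adjoint position modulus of $c$.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
stack&$N$&torus 1&torus 2&torus 3\\\hline\hline
$a$&4&$(1,2;\sg-+++)$&$(1,3;\sg++--)$&$(1,0;\sg-+++)$\\
$b$&2&$(1,1;\sg++++)$&$(1,-1;\sg++++)$&$P_1^-$\\
$c$&2&$(0,2;0)$&$(1,-1;\sg--++)$&$(1,1;\sg++++)$\\\hline
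\end{tabular}
\caption{The local model.}\label{tab:loc}
\end{table}

\begin{table}[ht]\centering
\begin{tabular}{|c|c|cc|cc|}\hline
&&\multicolumn{2}{c|}{local model}&\multicolumn{2}{c|}{global model}\\
sector&field&$\chi_+^I$&$\chi_-^I$&$\chi_+^I$&$\chi_-^I$\\\hline\hline
$b\to a$&$Q_L$&$(1,2,-1)$&$(0,2,0)$&$(1,2,-1)$&$(1,2,0)$\\
$b'\to a$&$q_L$&$(2,1,0)$&$(1,1,-1)$&$(1,1,0)$&$(1,1,-1)$\\
$a\to c$&$F_R$&$(1,-3,1)$&$(1,-1,0)$&$(1,-3,1)$&$(-1,-3,0)$\\
$a\to c'$&none&$(1,-2,0)$&$(1,0,-1)$&$(-1,0,1)$&$(1,0,-1)$\\
$c\to b'$&$H$&$(-1,1,1)$&$(-1,1,0)$&$(-1,3,1)$&$(-1,1,0)$\\
$c\to b$&none&$(-1,0,0)$&$(-1,0,1)$&$(-1,2,0)$&$(-1,0,1)$\\\hline
\end{tabular}
\caption{The indices \eqref{chi}. The multiplicity is $-\prod_I\chi^I_+-\prod_I\chi^I_-$.}\label{tab:chi}
\end{table}

On untilted tori, \eqref{E} lists all invariant factorizable rigid cycles. Each is parallel to $c$ and separated from it in the first torus. None has zero modes on $c$, so none generates a $\mu$-term.

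The sixteen instantons $-P^+_{j_1}P^+_{j_2}P^+_1$ have $I_{Eb}=-1$. By \eqref{chi}, those with $j_1\neq0$ and $j_2\in\{0,1\}$ also have zero modes on $a$. The other ten obey \eqref{pattern}, with the doublet $\lambda_b$ as their only charged zero mode.

\subsection{Global realization}\label{sec:glob}

Now tilt the third torus, as in the first local example of \cite{IR}. We take the stacks of table \ref{tab:glob}, together with hidden stacks parallel to the instantons. The latter are specified by four matrices, with rows $j_1=0,\dots,3$ and columns $j_2=0,\dots,3$:
\begin{align}
n^{(0)}&=\begin{pmatrix}0&0&-2&0\\-2&-2&2&-2\\0&0&0&0\\0&0&2&0\end{pmatrix},&
n^{(1)}&=\begin{pmatrix}0&0&0&0\\0&0&-1&0\\1&0&-2&0\\-2&-1&0&0\end{pmatrix},\nonumber\\
n^{(2)}&=\begin{pmatrix}0&0&0&-1\\0&0&-2&0\\-1&0&0&1\\1&0&0&1\end{pmatrix},&
n^{(3)}&=\begin{pmatrix}0&0&0&0\\0&0&-1&2\\-1&-1&1&0\\0&0&-3&0\end{pmatrix}.\label{n}
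\end{align}
An entry $n^{(j_3)}_{j_1j_2}=\pm N$ stands for $N$ branes on $-P^+_{j_1}P^\pm_{j_2}P^+_{j_3}$. Their gauge group is $USp(2N)$ for $j_3\neq0$ and $U(2)$ for $j_3=0$.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
stack&$N$&torus 1&torus 2&torus 3&bulk tadpoles\\\hline\hline
$a$&4&$P_0^-$&$(1,3;\sg++--)$&$(1,-\frac12;\sg++++)$&$(4,0,0,-6)$\\
$b$&2&$(2,1;-2e_1)$&$(1,-1;\sg++++)$&$P_1^-$&$(0,0,4,-2)$\\
$c$&2&$P_0^-$&$(1,-3;\sg++++)$&$(1,\frac12;\sg-+++)$&$(2,0,0,-3)$\\\hline
$h_1$&2&$(1,3;\sg++++)$&$(1,6;\sg---+)$&$(1,\frac32;\sg++++)$&$(6,12,3,54)$\\
$h_2$&1&$(1,0;\sg-+++)$&$(1,0;\sg---+)$&$P_0^-$&$(0,0,1,0)$\\
$h_3$&2&$P_0^+$&$(1,0;\sg---+)$&$(2,0;2e_3)$&$(4,0,0,0)$\\
$h_4$&2&$(1,0;\sg+---)$&$P_0^+$&$(2,0;2e_2)$&$(0,4,0,0)$\\\hline
\end{tabular}
\caption{The global model, apart from the stacks \eqref{n}. Stack $h_2$ carries $USp(2)$ and the others $U(N)$. The last column gives the contributions to \eqref{bulk}.}\label{tab:glob}
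\end{table}

All branes are supersymmetric for
\begin{equation}\label{u}
(u_1,u_2,u_3)=\left(\tfrac16,\tfrac1{12},\tfrac12\right).
\end{equation}
This, the tadpole conditions and the K-theory constraints are verified in appendix \ref{app:tad}.

By table \ref{tab:chi} the visible bifundamentals are exactly \eqref{quiver}, with $n=3$. All three bidoublets have the same charges, so none couples perturbatively to $Q_L$. The visible tensors are two sextets of $SU(4)_a$, two triplets of $SU(2)_b$ and two antisymmetric singlets of $U(2)_c$. There are also states charged under both visible and hidden stacks. Taken together they are non-chiral under the Pati--Salam group.

Let us show that there is no $\mu$-term. By appendix \ref{app:orb}, an invariant factorizable rigid cycle either is of the form \eqref{E} or has third factor $P_0^\pm$. In the latter case $I_{Eb}=0$. In the former, $I_{Eb}\neq0$ requires $j_3=1$ and $I_{Ec}\neq0$ requires $j_1=0$. But for $j_1=0$ and $j_3=1$, equation \eqref{chi} gives
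\begin{equation}
I_{Eh_3}=\pm1
\end{equation}
for every $j_2$ and all signs. Each instanton charged under both $U(1)_b$ and $U(1)_c$ is thus charged under $U(1)_{h_3}$, and cannot generate $HH$.

The instantons with $I_{Eb}=-1$ are $-P^{\sigma}_{j_1}P^+_{j_2}P^+_1$ with $j_1\neq1$. They have further zero modes in the following cases: on $h_3$ if $j_1=0$, on $h_4$ if $j_2=0$, on $h_1$ if $j_2=3$ and $\sigma=+$, and on a stack \eqref{n} if $n^{(1)}_{j_1j_2}\neq0$. Zero modes on $a$ or $c$ require $j_1=0$, and there are none on $h_2$. This leaves six instantons,
\begin{equation}\label{six}
(j_1,j_2,\sigma)=(2,1,\pm),\ (3,2,\pm),\ (2,3,-),\ (3,3,-),
\end{equation}
whose only charged zero mode in the complete model is the doublet $\lambda_b$.

Their volume is fixed by \eqref{u} to be ${\rm Vol}_E/{\rm Vol}_a=2/51$. The estimate ${\rm Re}\,S_E=(2\pi/\alpha_a){\rm Vol}_E/{\rm Vol}_a$ with $\alpha_a=1/24$, used in \cite{BCLRW,IR}, then gives $|e^{-S_E}|\approx3\times10^{-3}$.

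\subsection{Mass matrices}\label{sec:mass}

It remains to evaluate $\langle\lambda_bQ_LF_RH\lambda_b\rangle$. We treat both models together in the T-dual picture with magnetized branes. All family and Higgs indices arise on the second torus, whose dual is an elliptic curve $\Sigma$. Let $\zeta$ be a coordinate on $\Sigma/\Z_2=\mathbb P^1$ in which the fixed points $p_j$ have finite values $\zeta_j$. Let $\theta_j$ be the theta function vanishing at $p_j$, normalized so that $\theta_j^2=\zeta-\zeta_j$.

On $\Sigma$, a string $x\to y$ sees a line bundle of degree $\nu_y-\nu_x$. Its even sections are $\prod_{j\in J}\theta_j$ times sections of $\cO(d)$ on $\mathbb P^1$, where $J=\{j:t_x(j)t_y(j)=-1\}$ and $2d+|J|=\nu_y-\nu_x$. By table \ref{tab:chi} the fields $Q_L$, $F_R$ and $H$ are even, so their wavefunctions are
\begin{equation}\label{wave}
\begin{array}{llll}
\text{global:}&Q_L=\theta_2\theta_3\,\ell,\quad&F_R=\theta_2\theta_3\,\omega,&H=\cH,\\[2pt]
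\text{local:}&Q_L=\theta_2\theta_3\,\ell,&F_R=\theta_0\theta_1\theta_2\theta_3\,\omega,\quad&H=v\,\theta_0\theta_1 .
\end{array}
\end{equation}
Here $\ell$ is a linear polynomial, $\cH$ is a quadratic one, and $\omega\in H^1(\mathbb P^1,\cO(-4))$. By Serre duality, $\omega$ is a linear functional on quadratic polynomials. In the local model we define $\cH=v(\zeta-\zeta_0)(\zeta-\zeta_1)$. In both models $\cH$ describes the vev of $H_u$ or of $H_d$, depending on the fermions considered.

Appendix \ref{app:disk} shows that the perturbative coupling $q_LHF_R$ is a nonzero multiple of $\omega(\cH)$. It also shows that, for the two right-handed families with $\omega(\cH)=0$, each of the instantons found above contributes
\begin{equation}\label{massey}
\epsilon_E\,G(\zeta_{j_2}),\qquad
G=H\,\db^{-1}(F_RQ_L)-\db^{-1}(HF_R)\,Q_L .
\end{equation}
The coefficient $\epsilon_E$ is $e^{-S_E}$ times a nonzero family-independent constant. The function $G$ is a triple Massey product on $\Sigma$, of the kind studied in \cite{Pol}.

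Put $f=(\zeta-\zeta_2)(\zeta-\zeta_3)\,\ell$. Both lines of \eqref{wave} then give
\begin{equation}
G=\cH\,\db^{-1}(f\omega)-f\,\db^{-1}(\cH\omega).
\end{equation}
Suppose first that $\cH=(\zeta-\rho_1)(\zeta-\rho_2)$ with $\rho_1\neq\rho_2$. The functionals which annihilate $\cH$ are combinations of the evaluations at $\rho_1$ and $\rho_2$. They are represented by the delta-function forms $\omega=\sum_iw_i\,\db(\zeta-\rho_i)^{-1}$. For these, $\cH\omega=0$ identically. The unique section of $\cO(-1)$ with derivative $f\omega$ is $\sum_iw_if(\rho_i)/(\zeta-\rho_i)$. Hence
\begin{equation}\label{G}
G(\zeta)=w_1f(\rho_1)(\zeta-\rho_2)+w_2f(\rho_2)(\zeta-\rho_1).
\end{equation}

Choose the left-handed basis $\ell=1$, $\ell=\zeta$, $q_L$. As right-handed basis take the two evaluations and the functional which extracts the coefficient of $\zeta^2$. Summing over instantons, the mass matrix is, up to normalization,
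\begin{equation}
m=\begin{pmatrix}
k_1\Delta_2&k_2\Delta_1&O(\epsilon)\\
\rho_1k_1\Delta_2&\rho_2k_2\Delta_1&O(\epsilon)\\
O(\epsilon)&O(\epsilon)&1+O(\epsilon)
\end{pmatrix},
\end{equation}
where $k_i=(\rho_i-\zeta_2)(\rho_i-\zeta_3)$ and $\Delta_i=\sum_E\epsilon_E(\zeta_{j_2}-\rho_i)$. Its determinant is $(\rho_2-\rho_1)k_1k_2\Delta_1\Delta_2+O(\epsilon^3)$. The factor $\rho_2-\rho_1$ is the Jacobian relative to the fixed basis dual to $1,\zeta,\zeta^2$. In that basis,
\begin{equation}\label{det}
\boxed{\ \det m=C\,\cH(\zeta_2)\,\cH(\zeta_3)\,\cH(\xi)+O(\epsilon^3),\qquad
\xi=\sum_E\epsilon_E\,(\zeta_{j_2},1)\ }
\end{equation}
with $C\neq0$. In the last factor $\cH$ is read as a homogeneous quadratic form on $\mathbb C^2$. The $\epsilon^2$ term of $\det m$ is a homogeneous cubic polynomial in $\cH$, so the formula extends to all $\cH$.

The instantons in the sum wrap different homology classes. Their phases $\exp(i\int_EC_3)$ are therefore linearly independent functions of the RR axions, and cannot cancel for generic axion values.

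In the global model this gives $\xi\neq0$. The leading term of \eqref{det} is then nonzero for every Higgs direction outside the three hyperplanes on which one of its factors vanishes. In the local model $\cH(\zeta_2)\cH(\zeta_3)\neq0$. Moreover $\Delta_1$ and $\Delta_2$ are generically nonzero, since instantons with $j_2=2$ contribute to both. In both models, therefore, the mass matrices of the up quarks, down quarks, charged leptons and Dirac neutrinos have rank three. One singular value is perturbative and two are of order $\epsilon$.

Equation \eqref{det} also explains the role of $h_3$. Without hidden zero modes, the instantons at $(j_1,j_2,j_3)=(0,2,1)$ and $(0,3,1)$ could give mass to the combinations $\cH(\zeta_2)$ and $\cH(\zeta_3)$. The remaining Higgs pair would then have $f(\rho_1)=f(\rho_2)=0$, and by \eqref{G} it would decouple from the light families, as in section \ref{sec:tri}.

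\section{Conclusion}

A factorized $\mu$-matrix does not solve the $\mu$-problem of the triangle quiver, because the same factorization removes the light Higgs pair from the Yukawa couplings. In the Pati--Salam quiver \eqref{quiver} the two operators have different charges. We realized this quiver locally with one Higgs pair, and globally with three. In both cases no factorizable rigid $O(1)$ instanton induces a $\mu$-term, while \eqref{det} shows that all families become massive.

Several problems remain. We did not find a global model with a single Higgs pair. We have not supplied a sector which breaks the Pati--Salam group, a weak-scale $\mu$-term or Majorana masses, and we have not fitted the fermion spectrum. The global model contains exotic matter, and its symplectic stacks \eqref{n} wrap small cycles and have large gauge couplings. Their dynamics, multi-instantons and non-factorizable instantons lie outside our analysis. Finally, other instantons can induce constant terms and tadpoles for hidden singlets. Our results concern the superpotential at the orbifold point, and a stable vacuum would require moduli stabilization.

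\appendix

\section{$T^6/\Z_2\times\Z_2'$ orientifold}\label{app:orb}

We use the rules of \cite{BCMS,FH}, rewritten in a basis which diagonalizes the orientifold action. The orientifold charges are $\eta_{\Omega{\cal R}\theta'}=-1$ and $+1$ otherwise. The first two tori are untilted, and the third has tilt $\beta_3=0$ or $\frac12$. The usual wrapping numbers are
\[
(n^1,m^1)=(\nu_1,-r_1),\qquad (n^I,\tilde m^I)=(r_I,\nu_I)\quad (I=2,3).
\]

On each torus a rigid brane passes through two of the fixed points $\langle1\rangle,\dots,\langle4\rangle$, labelled as in \cite{IR}. It defines a signed sum $w_I=\pm\langle i\rangle\pm\langle k\rangle$. With orientation $s=\pm1$, its class is
\[
\pi=\frac s4\Big(\Pi^B+\sum_K w_I\otimes w_J\otimes(n^K,\tilde m^K)\Big),
\qquad\{I,J,K\}=\{1,2,3\}.
\]
Reversing all three $w_I$ leaves $\pi$ unchanged. The cycles \eqref{E} and \eqref{n} have $s=-1$, and those in the tables have $s=+1$. We expand $w=\frac12\sum_jt(j)\,{\sf f}_j$ in the basis
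\[
({\sf f}_0,{\sf f}_1,{\sf f}_2,{\sf f}_3)=
\big(\langle4\rangle-\langle3\rangle,\ \langle1\rangle+\langle2\rangle,\
\langle1\rangle-\langle2\rangle,\ \langle3\rangle+\langle4\rangle\big),
\]
with $\langle2\rangle$ and $\langle3\rangle$ interchanged on the first torus. For even $r$ the eight allowed vectors are $t=\pm2e_j$. For odd $r$ they are the sign vectors with $\prod_jt(j)=-(-1)^{\nu-\beta r}$. The factor $(0,2;0)$ in table \ref{tab:loc} is $P_j^++P_j^-$, moved off the fixed points.

The intersection number is $\frac14s_xs_y(I_1I_2I_3+I_1\delta_2\delta_3+\delta_1I_2\delta_3+\delta_1\delta_2I_3)$, where $I=r_x\nu_y-\nu_xr_y$ and $\delta=w_x\cdot w_y=\frac12t_x\cdot t_y$ on each torus. Equivalently,
\begin{equation}\label{chi}
\pi_x\circ\pi_y=s_xs_y\Big(\prod_I\chi^I_++\prod_I\chi^I_-\Big),\qquad
\chi^I_\pm=\tfrac12(I_I\pm\delta_I).
\end{equation}
Here $|\chi^I_\pm|$ counts the even and odd states on torus $I$. The orbifold keeps those with the same parity on all three tori. The two products thus count massless states separately, including vector-like ones. A negative contribution gives fields $x\to y$ in the representation $(\bar x,y)$. Antisymmetric and symmetric tensors have net multiplicities $\frac12(\pi\circ\pi'\pm\pi\circ\pi_{O6})$.

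The orientifold acts by $s\to-s$ and $(r,\nu;t)\to(r,-\nu;Rt)$. Here $R=1$ on an untilted torus and $R={\rm diag}(-1,1,1,1)$ on a tilted one, where $\langle3\rangle$ and $\langle4\rangle$ are exchanged. For $r=0$ we restore the orientation using $(0,-1;Rt)=-(0,1;-Rt)$.

An invariant cycle has an odd number of factors with $r=0$, and $\nu=0$ in the others. In addition, its three vectors $t$ must be mapped to themselves with a common sign. On an untilted torus this sign is $-$ for $r=0$ and $+$ for $\nu=0$. Hence the first two factors are of the same type, and the third has $r=0$. This leaves the cycles \eqref{E} and, for $\beta_3=\frac12$, the cycles $(1,0;t_1)(1,0;t_2)P_0^\pm$. They carry symplectic groups for D6-branes \cite{FH}, and hence $O(1)$ for an instanton.

In terms of the complex structure moduli, put $(u_1,u_2,u_3)=(1/U_1,U_2,U_3)$. The cycles \eqref{E} and \eqref{n} are always supersymmetric. A brane with $s=1$ is supersymmetric if
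\begin{equation}\label{susy}
\sum_I\arg(r_I+iu_I\nu_I)=\frac\pi2 .
\end{equation}

For $\beta_3=\frac12$, the bulk part of $\sum N(\pi+\pi')=4\pi_{O6}$ reads
\begin{equation}\label{bulk}
\sum sN\,(\nu_1r_2r_3,\ r_1\nu_2r_3,\ r_1r_2\nu_3,\ \nu_1\nu_2\nu_3)=(16,16,8,8).
\end{equation}
The O6-planes have no twisted charge, so the twisted part is
\begin{equation}\label{tw}
T_K(j_I,j_J)\equiv\sum sN\,\kappa_K\,t_I(j_I)\,t_J(j_J)=0 .
\end{equation}
Here $\kappa_K=r_K$ if $K=1,2$ and $j_3=0$, and $\kappa_K=\nu_K$ otherwise.

\section{Consistency of the global model}\label{app:tad}

For the moduli \eqref{u}, stacks $a$ and $c$ have angles $\pi/2$ and $\pm\arctan\frac14$, and stack $b$ has $\pi/2$ and $\pm\arctan\frac1{12}$. For $h_1$ the sum is $2\arctan\frac12+\arctan\frac34=\pi/2$. All other stacks are parallel to O6-planes.

The last column of table \ref{tab:glob} sums to $(16,16,8,43)$. The matrices \eqref{n} contain $12+7+7+9=35$ branes, each contributing $(0,0,0,-1)$. This proves \eqref{bulk}.

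The conditions \eqref{tw} with $j_3=0$ receive no contribution from \eqref{n}. In $T_1$, stacks $h_1$ and $h_2$ cancel each other. In $T_2$, stacks $a,c,h_1,h_2$ give
\[
-8e_0+4e_0+2(1,1,1,1)-2(-1,1,1,1)=0 .
\]

In the remaining conditions the stacks \eqref{n} contribute $-4\sum_{j_1}n^{(j_3)}_{j_1j_2}$ to $T_1$, $-4\sum_{j_2}|n^{(j_3)}_{j_1j_2}|$ to $T_2$, and $-4\sum_{j_3}n^{(j_3)}_{j_1j_2}$ to $T_3$. We compare these with table \ref{tab:glob}.

\begin{itemize}
\item In $T_1$, stacks $a,c,h_1$ give $4(1,1,-1,-1)+2(1,1,1,1)+6(-1,-1,-1,1)$ for every $j_3\neq0$. Stack $b$ adds $-4(1,1,1,1)$ at $j_3=1$, and $h_3$ adds $4(-1,-1,-1,1)$ at $j_3=3$. For $j_3=1,2,3$ the totals are
\[
4(-1,-1,-3,0),\qquad 4(0,0,-2,1),\qquad 4(-1,-1,-3,2).
\]
These are four times the column sums of $n^{(j_3)}$.

\item In $T_2$, stacks $a,c,h_1$ give $-24e_0+12e_0+12(1,1,1,1)$ for every $j_3\neq0$. Stack $b$ adds $-8e_1$ at $j_3=1$, and $h_4$ adds $4(1,-1,-1,-1)$ at $j_3=2$. The totals are
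\[
4(0,1,3,3),\qquad 4(1,2,2,2),\qquad 4(0,3,3,3).
\]
These are four times the row sums of $|n^{(j_3)}|$.

\item In $T_3$, stacks $a,c$ give $(2,2,-6,-6)$ in row 0, and $b$ gives $-4(1,1,1,1)$ in row 1. Stacks $h_1,h_2$ together give $(-1,-1,-1,1)$, multiplied by 2 in row 0 and by 4 in the other rows. The total is
\[
4\begin{pmatrix}0&0&-2&-1\\-2&-2&-2&0\\-1&-1&-1&1\\-1&-1&-1&1\end{pmatrix}
=4\sum_{j_3=0}^3n^{(j_3)} .
\]
\end{itemize}
All twisted tadpoles therefore cancel.

The K-theory constraints require an even number of doublets on every $USp(2)$ probe \cite{Ur,BCMS}. They hold because every gauge factor has a fundamental representation of even dimension.

As a check, consider the $SU(4)$ anomaly. One finds $\pi_a\circ\pi_a'=\pi_a\circ\pi_{O6}=2$, so the only tensors are sextets, and the three families are anomaly free. The stacks $h_1,\dots,h_4$ and \eqref{n} supply net numbers $-4,\,2,\,0,\,-2$ and $4$ of fundamentals, which indeed sum to zero.

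\section{Disk amplitudes}\label{app:disk}

T-duality along the three directions of $E$ turns the instanton into a D$(-1)$-brane at the fixed point $p=(p_{j_1},p_{j_2},p_{j_3})$. A factor $P_j^\pm$ becomes the point $p_j$, and a factor with $r>0$ becomes a stable bundle of rank $r$ and flux $\nu$ \cite{dual}. For strings between two bundles, the reflection has trace $t_x(j)t_y(j)$ on the fibre over $p_j$. Superpotential disk amplitudes are those of the topological B-model, and follow from integrating out the massive modes of the holomorphic gauge theory at tree level \cite{AK}.

Stacks $b$ and $b'$ become D7-branes on the O7$^-$-plane $z_3=p_1$. Let $B_1\boxtimes B_2$ be the bundle on $b'$, so that $b$ carries its dual. The line bundle $B_2$ has degree one. The bundle $B_1$ has degree $-1$, with rank one in the local model and two in the global model. The $b\to b'$ component $\Phi$ of the transverse position is antisymmetric in its combined gauge and bundle indices. Its $SU(2)_b$ singlet part is thus a section of ${\rm Sym}^2B_1\boxtimes B_2^2$.

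The modes $\lambda_b$ become massive when the D7-branes move away from $p$. The instanton selects one reflection eigenspace of the fibre of $B_1$, and the Pfaffian \eqref{pf} is the corresponding diagonal component of $\Phi(p)$. We must therefore find the field $\Phi$ sourced by $Q_L$, $F_R$ and $H$.

These fields form a chain $b\to a\to c\to b'$ and interact on the curve where $b$ meets $c$. This curve is a copy of $\Sigma$ at $z_1=p_0$ in the global model, and a pair of copies at generic $z_1=\pm z_c$ in the local one. In the local model the wavefunction of $Q_L$ on the first torus and that of $F_R$ on the third vanish only at $p_0$, so they give nonzero constants on the curve.

The cubic coupling is $\int_\Sigma q_LHF_R$. By table \ref{tab:chi}, $q_L$ spans the Serre dual of the one-dimensional cohomology group containing $HF_R$. From \eqref{wave}, $HF_R=\theta_2\theta_3\cH\omega$, whose class in $H^1(\cO(-2))=\mathbb C$ is $\omega(\cH)$. This gives the perturbative coupling.

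The F-term equations for matter on a curve \cite{BHV}, expanded along the chain, are
\begin{equation}\label{F}
\db\psi=F_RQ_L,\qquad \db\tilde\psi=HF_R,\qquad
\db\Phi=\delta_\Sigma\,(H\psi-\tilde\psi\,Q_L),
\end{equation}
up to nonzero normalizations. Here $\psi$ and $\tilde\psi$ are the massive $b\to c$ and $a\to b'$ fields. In the local model, where $a$ is a D9-brane, the $a\to b'$ field is the one-form $\delta_\Sigma\tilde\psi$. The orientifold image of the chain adds minus the transposed source, which implements the antisymmetry of $\Phi$.

The first equation has a unique solution, because $\cO(-1)$ has no cohomology. The second has a unique solution precisely when $\omega(\cH)=0$. The bracket in the third is then the holomorphic section $G$ of $B_2^2$ given in \eqref{massey}. Hence
\begin{equation}
\Phi=\varphi(z_1)\,G(z_2),
\end{equation}
where $\varphi$ is an even meromorphic section of ${\rm Sym}^2B_1$ with simple poles at the positions of $c$. It is unique because $H^0({\rm Sym}^2B_1)=0$. We now construct it.

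In the local model $B_1^2$ has degree $-2$. The section $\varphi$ is proportional to the inverse of the even section of $B_1^{-2}$ which vanishes at $\pm z_c$. It is nonzero at all four fixed points.

In the global model the reflection acts on the fibre of $B_1$ as $\pm1$ at $p_1$, and with both eigenvalues at the other fixed points. This identifies $\det B_1=\cO(-p_1)$. At $p_0$ the fields $Q_L$ and $H$ lie in opposite eigenspaces, since both are even and $H$ carries an additional odd normal index of $c$. The required residue is therefore off-diagonal.

For a stable rank two bundle of odd degree, ${\rm End}\,B_1$ is the sum of the four line bundles with trivial square \cite{At}. It follows that
\begin{equation}\label{sym}
{\rm Sym}^2B_1=\cO(-p_0)\oplus\cO(-p_2)\oplus\cO(-p_3).
\end{equation}
Take $\varphi=1/\theta_0(z_1)$ in the first summand. It is even, because it is nonzero at $p_1$, where the reflection acts trivially on ${\rm Sym}^2B_1$. The coefficient of its pole is consequently odd, that is, off-diagonal, as required.

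This section defines a nonzero map $B_1^*(-p_0)\to B_1$ between stable bundles of equal rank and degree. Such a map is an isomorphism, so $\varphi$ is a nondegenerate symmetric tensor away from $p_0$. At $p_2$ and $p_3$ it is even, hence diagonal, and both diagonal entries must be nonzero. These are the entries seen by the instantons \eqref{six}. This establishes \eqref{massey}, with $\epsilon_E\neq0$.

Finally, in both models $H^1({\rm Sym}^2B_1)$ is odd while $H^0(B_2^2)$ is even. The orbifold thus leaves no massless antisymmetric tensor of $U(2)_b$. The Yukawa instantons therefore induce no tadpole for such a field, and their couplings cannot be absorbed by shifting one.

\end{document}
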